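\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\sh}{\hat s}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf\boldmath ANALYTIC RESUMMATION FOR $B\to K^\ast\ell^+\ell^-$ DECAY
IN SOFT-COLLINEAR EFFECTIVE THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prediction of soft-collinear effective theory (SCET) for
$B\to K^\ast\ell^+\ell^-$ rests on an integro-differential evolution equation
which has so far been solved numerically or approximately. We solve it
analytically, for both $K^\ast$ polarizations and arbitrary matching
coefficients. The leading-colour kernel is diagonalized in closed form, and the
expansion in $1/N_c^2$ around it is proved to converge for every $N_c>1$ and
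every ratio of scales. At physical scales, two terms leave an error below
$3.4\times10^{-4}$ for input functions bounded by one. The transverse spectrum
starts exactly at $N_c(4-4\ln2)$, and the evolution generates no endpoint
singularity. The leading-colour spectator term in the equation for the zero of
the forward-backward (FB) asymmetry is given with all momentum-fraction
convolutions carried out.
\end{abstract}

\section{Factorization and resummation in SCET}

At large recoil and leading power in $1/m_b$, the amplitude for a $K^\ast$ of
polarization $a=\perp,\parallel$ has the structure~\cite{BFS,AKZ,Ali}
\begin{equation}\label{fact}
\la K_a^\ast\ell^+\ell^-|H_{eff}|B\ra\sim C^A_a\,\zeta_a
+\phi^B_+\otimes\phi^a_{K^\ast}\otimes{\cal J}_a\otimes C^B_a
+\delta_{a\parallel}\,{\cal A}_{\rm sp}~.
\end{equation}
Here $\zeta_a$ are the soft form factors, $\phi$ denotes light-cone distribution
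amplitudes (LCDAs), ${\cal J}_a$ are jet functions, and ${\cal A}_{\rm sp}$
describes photon emission from the spectator quark. Ali, Kramer and
Zhu~\cite{AKZ,Ali} evolved $C^B_a$ from $\mu_h\sim m_b$ to
$\mu_l\sim\sqrt{m_b\Lambda}$. They found the zero of the FB asymmetry at
$q_0^2=(4.07^{+0.16}_{-0.13})$~GeV$^2$, and attributed its small scale dependence
mainly to this resummation. The term ${\cal A}_{\rm sp}$ has since been completed
at order $\alpha_s$, in the analogous pseudoscalar case, by Huang et
al.~\cite{HSWW,HWZ}.

To our knowledge, the evolution of $C^B_a$ has remained without an explicit
solution. Hill et al.~\cite{HBLN} computed the kernel and gave a formal solution
by diagonalizing its non-local part, which leaves an infinite matrix to be
exponentiated. The equation was integrated numerically in
Refs.~\cite{HBLN,BY,AKZ}. Beneke and Yang~\cite{BY} also gave an approximate
solution for constant initial conditions, which is still in use~\cite{ZH}. It
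does not cover the quark-loop and chromomagnetic terms of
$B\to K^\ast\ell^+\ell^-$.

We obtain the closed-form solution (\ref{main}) for the leading-colour kernel, and
the convergent solution (\ref{series}) with the error bound (\ref{error}) for the
full one-loop kernel. These lead to Eqs.~(\ref{zero}) and (\ref{S0}) for $q_0^2$.
The same kernel governs spectator scattering in the heavy-to-light form factors
and in $B\to K^\ast\gamma$, so the solution applies there too.

The closest earlier work is that of Braun, Manashov and Offen~\cite{BMO},
extended in Ref.~\cite{BJM}. They solved the large-$N_c$ evolution of the
three-particle $B$-meson LCDA by finding a conserved charge, and we borrow this
idea. The eigenvalue function $\cE(x)$ below, the discrete longitudinal level and
hypergeometric functions of the same type occur in their solution. The transform
we use is a Jacobi transform, whose relation to Wilson polynomials is due to
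Koornwinder~\cite{Koo}. What is added here is the solution for the SCET currents,
its application to the decay amplitude, and the proofs at finite $N_c$.

\section{\boldmath Spectator scattering in $B\to K^\ast\ell^+\ell^-$}

\subsection{Matching onto SCET$_I$}

The B-type currents have the hadronic parts
$\bar\chi(1+\gamma_5)\gamma_\perp^\mu\slashed{A}_\perp h$ for $a=\perp$ and
$\bar\chi(1+\gamma_5)\slashed{A}_\perp h$ for $a=\parallel$. The quark carries the
momentum fraction $u$ and the gluon $\ub=1-u$. Their helicities are aligned in the
first current and opposite in the second.

The zero of the FB asymmetry involves the coefficient $C_1^B$ of the transverse
current with a vector lepton pair. With $\sh=q^2/m_b^2$,
$\kappa=\overline m_b/m_b$ and $\Pi_z(u)=z\ub/(1-z\ub)$, Eqs.~(17)--(21) of
Ref.~\cite{AKZ} can be written as
\begin{align}
C_1^B(u,\mu_h)&=-\frac{\alpha_{em}}{2\pi}\,\frac{{\cal H}(u)}{m_b\sh}~,\nonumber\\
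{\cal H}(u)&=2\kappa C_7^{eff}+\frac23\kappa C_8^{eff}\,\Pi_{1-\sh}(u)
-\sum_q c_q\int_0^1\!d\alpha\int_0^1\!d\beta\;\Pi_{z_q}(u)~,\label{hard}\\
z_q&=\frac{\alpha\bar\alpha\beta\,(1-\sh)}{\lambda_q-\alpha\bar\alpha\sh-i0}~.\nonumber
\end{align}
The three loops have $\lambda_q=m_c^2/m_b^2,\,0,\,1$ and, in the same order,
$c_q=\frac23(\bar C_2+\bar C_4-\bar C_6)$, $-\frac13\bar C_3$,
$-\frac13(\bar C_3+\bar C_4-\bar C_6-4\bar C_5)$. To check the last term, integrate
over $\beta$:
\[
-\int\!d\alpha\,d\beta\;\Pi_{z_q}=1+\frac1{(1-\sh)\ub}\int_0^1\!d\alpha
\Big(\frac{\lambda_q}{\alpha\bar\alpha}-\sh\Big)
\ln\frac{\lambda_q-\alpha\bar\alpha(\ub+u\sh)-i0}{\lambda_q-\alpha\bar\alpha\sh-i0}~.
\]
The two terms in the bracket give the dilogarithms and the arctangents of the
function $F_{16}^\perp$ of Ref.~\cite{AKZ}. For $0<q^2<4m_c^2$, ${\cal H}(u)$ is
bounded.

\subsection{Matching onto SCET$_{II}$ and matrix elements}

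At tree level~\cite{AKZ},
${\cal J}_a(u,v)=-4\pi C_F\alpha_s\,\delta(u-v)/[N_cm_b(1-\sh)\ub]$. We define
\begin{equation}
\la f,C\ra=\int_0^1\!du\,2u\,f^*(u)\,C(u)~,\qquad
g(u)=\frac{\phi^a_{K^\ast}(u,\mu_l)}{6u\ub}=\sum_{n\ge0}a_n\,C_n^{3/2}(2u-1)~,
\end{equation}
where $a_n$ are the Gegenbauer moments and $a_0=1$. The convolution in (\ref{fact})
is then $\int du\,\phi^a_{K^\ast}C^B/\ub=3\la g,C^B(\mu_l)\ra$. Operator norms and
operator inequalities below refer to this scalar product, and
$\|C\|_\infty=\sup_u|C(u)|$.

\subsection{The evolution equation}

At leading order in renormalization-group improved perturbation
theory~\cite{HBLN,BY},
\begin{equation}\label{rge}
\frac{dC^B_a}{d\ln\mu}=\Big[\gamma_A+\frac{\alpha_s}{2\pi}K_a\Big]C^B_a~,\qquad
\gamma_A=-\Gamma_{\rm cusp}\ln\frac{\mu}{2E}-\frac{5C_F\alpha_s}{4\pi}~,
\end{equation}
where $\gamma_A$ is the anomalous dimension of $C^A$. With
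$U_A=\exp\int_{\mu_h}^{\mu_l}\gamma_A\,d\ln\mu$ and $\mu_l\le\mu_h$,
\begin{equation}\label{formal}
C^B_a(\mu_l)=U_A\,e^{-tK_a}\,C^B_a(\mu_h)~,\qquad
t=\frac1{\beta_0}\ln\frac{\alpha_s(\mu_l)}{\alpha_s(\mu_h)}~.
\end{equation}
The task is to find $e^{-tK_a}$. Only $K_a$ will be expanded in $1/N_c$; all other
colour factors are kept exact.

The operator $K_a$ is the sum of the cusp logarithms $N_c\ln\ub-N_c^{-1}\ln u$ and
the conformally invariant quark--gluon kernel. The latter is diagonal in the
orthogonal basis $e_n=\ub\,P_n^{(2,1)}(2u-1)$, which spans the space $\cP$ of
polynomials vanishing at $u=1$. With the known eigenvalues~\cite{BFLK,BKM},
\begin{equation}\label{kernel}
\begin{gathered}
K_a=N_c\,K_a^0+\frac{W_a}{N_c}~,\qquad K_a^0=\Psi_a+\ln\ub~,\\
W_\perp=-\ln u+X~,\qquad W_\parallel=-\ln u-XG~,
\end{gathered}
\end{equation}
where, on $e_n$ and with $\nu_\perp=\frac12$, $\nu_\parallel=\frac32$,
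\begin{equation}\label{eig}
\begin{gathered}
\Psi_a=\psi(n+\tfrac52+\nu_a)+\psi(n+\tfrac52-\nu_a)+2\gamma_E~,\\
X=\frac{(-1)^n}{n+2}~,\qquad G=\Psi_\perp-\Psi_\parallel=\frac{2}{(n+1)(n+3)}~.
\end{gathered}
\end{equation}
Equations (\ref{rge})--(\ref{eig}) are our input. The basis obeys
$Le_n=(n+2)^2e_n$, with
\begin{equation}\label{L}
L=-\frac1u\,\partial_u\,u^2\ub\,\partial_u+1+\frac1{\ub}~,\qquad
L\,\ub^p=(p+1)^2\,\ub^p-(p^2-1)\,\ub^{p-1}~.
\end{equation}

We shall also need the operators in integral form. Let $u_>$ and $u_<$ be the
larger and smaller of $u,v$, with $\ub_>=1-u_>$ and $\ub_<=1-u_<$. Define the
non-negative functions
\[
r(u,v)=\frac{v\,\ub_>}{u_>\,\ub_<\,|u-v|}~,\qquad
d_1=-\frac{\ub}{u}\ln\ub~,\qquad d_2=-\frac{\ln u}{\ub}-1~.
\]
Then
\begin{equation}\label{int}
\begin{gathered}
K^0_\perp C(u)=\int_0^1\!dv\,r(u,v)\,[C(u)-C(v)]+(1+d_1)\,C(u)~,\\
XC(u)=\frac1{\ub}\int_0^{\ub}\!dv\,\frac{v}{\vb}\,C(v)~,\qquad
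GC(u)=\int_0^1\!dv\,v\,\frac{\ub_>}{u_>}\,\frac{1+\ub_<}{\ub_<}\,C(v)~.
\end{gathered}
\end{equation}
To verify this, note that all three are symmetric, and put $C=\ub f$. The first
operator, with $\ln\ub$ subtracted, acts on $f$ as
\[
\frac52f(u)+\int_0^u\!dv\,\frac vu\,\frac{f(u)-f(v)}{u-v}
+\int_u^1\!dv\,\frac{\vb^2}{\ub^2}\,\frac{f(u)-f(v)}{v-u}~.
\]
This preserves the degree $n$ of a polynomial and multiplies its leading
coefficient by $\psi(n+2)+\psi(n+3)+2\gamma_E$. The second maps $f=u^n$ to
$\ub^n/(n+2)$. Both are therefore diagonal in $e_n$, with the eigenvalues
(\ref{eig}). The third is the Green function $2(L-1)^{-1}$, built from the
solutions $(1+\ub)/\ub$ and $\ub/u$ of $LC=C$.

Elementary integration of (\ref{int}) gives
\begin{equation}\label{one}
K_\perp^0\,1=1+d_1~,\quad G\,1=d_1~,\quad K^0_\parallel\,1=1~,\quad
X\,1=d_2~,\quad XG\,1=-\ln u-d_2~.
\end{equation}
There are two simple checks of the conventions in (\ref{kernel}). First,
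$K_\parallel1=N_c+d_2/N_c$ reproduces the $\mu$ dependence of the one-loop
coefficient in Eq.~(30) of Ref.~\cite{HBLN}. Second, the lowest twist-three
operator of polarized deep-inelastic scattering contains one quark--gluon pair of
each kind. The $n=0$ eigenvalues add up to $13N_c/3+1/(6N_c)$. With the
quark--antiquark and self-energy terms, $-3N_c/2$, this gives its known anomalous
dimension $77/9$.

\subsection{Exact solution for the leading-colour kernel}

We drop the index $a$ where possible. Define
\begin{equation}\label{chi}
\begin{gathered}
\chi_x(u)=\ub^{-1/2+ix}\,{}_2F_1(1+\nu+ix,\,1-\nu+ix;\,2;\,u)~,\qquad
\widehat C(x)=\la\chi_x,C\ra~,\\
\cE(x)=\psi(\tfrac32+ix)+\psi(\tfrac32-ix)+2\gamma_E~.
\end{gathered}
\end{equation}
For $x\ge0$ the function $\chi_x$ is real, and $\cE$ increases from
$\cE(0)=4-4\ln2$. We show that, for bounded $C$, bounded real $g$ and
$\tau=N_ct\ge0$,
\begin{equation}\label{main}
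\boxed{\;\la g,e^{-\tau K^0_a}C\ra=\delta_{a\parallel}\,e^{-\tau}\la g,1\ra\la1,C\ra
+\int_0^\infty\!dx\,x\,(x^2+\nu_a^2)\tanh(\pi x)\,e^{-\tau\cE(x)}\,
\widehat g(x)\,\widehat C(x)~.\;}
\end{equation}

\paragraph{The conserved charge.} Let
$\bQ=\frac12(L\ub+\ub L)-(\nu^2+\frac14)\ub-\frac34$. From (\ref{L}),
\begin{equation}\label{Qp}
\bQ\,\ub^p=\big[(p+\tfrac32)^2-\nu^2\big]\ub^{p+1}-(p+\tfrac12)^2\,\ub^p~.
\end{equation}
Differentiating in $p$ gives
\[
[\bQ,\ln\ub]\,\ub^p=(2p+3)\,\ub^{p+1}-(2p+1)\,\ub^p=[L,\ub]\,\ub^p~.
\]
In the basis $e_n$, multiplication by $\ub$ is tridiagonal. With $j=n+\frac52$,
\[
\bQ_{n+1,n}=(j^2-\nu^2)\,\ub_{n+1,n}~,\quad
\Psi_{n+1}-\Psi_n=\frac{2j}{j^2-\nu^2}~,\quad
[L,\ub]_{n+1,n}=2j\,\ub_{n+1,n}~.
\]
Hence $[\bQ,\Psi]_{n+1,n}=-[L,\ub]_{n+1,n}$. The same holds for the elements
$(n,n+1)$, and all other elements of both commutators vanish. Adding the two
results,
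\begin{equation}\label{comm}
[\bQ,K^0]=0\quad\mbox{on }\cP~.
\end{equation}

\paragraph{The transform is an isometry.} For $p>-\frac12$, formula 7.512.4 of
Ref.~\cite{GR} gives the transform of $\ub^p$,
\begin{equation}\label{Tp}
T_p(x)=\frac{2\,|\Gamma(p+\frac12+ix)|^2}{\Gamma(p+\frac32-\nu)\,\Gamma(p+\frac32+\nu)}~.
\end{equation}
Let $d\rho=x(x^2+\nu^2)\tanh(\pi x)\,dx$ on $x>0$. For $a=\parallel$ we add to $\rho$
a unit mass at $x=i/2$, where $\chi_x=1$, $\cE=1$ and $T_p=2/[(p+1)(p+2)]$.

Wilson's integral~\cite{Wilson} states that, for $b_1,\dots,b_4>0$,
\[
\int_0^\infty\frac{dx}{2\pi}\,
\bigg|\frac{\prod_k\Gamma(b_k+ix)}{\Gamma(2ix)}\bigg|^2
=\frac{\prod_{k<l}\Gamma(b_k+b_l)}{\Gamma(b_1+b_2+b_3+b_4)}~.
\]
Take $b_1=p+\frac12$, $b_2=p'+\frac12$, $b_3=\frac12$, and $b_4=\frac12$ or
$\frac32$. With $\sigma=p+p'$ this yields
\begin{multline*}
\int_0^\infty\!dx\,2x\tanh(\pi x)\,
\big|\Gamma(p+\tfrac12+ix)\,\Gamma(p'+\tfrac12+ix)\big|^2\,\big\{1,\;x^2+\tfrac14\big\}\\
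=\frac{\Gamma(p+1)^2\,\Gamma(p'+1)^2}{\sigma+1}\,
\Big\{1,\;\frac{(p+1)(p'+1)}{\sigma+2}\Big\}~.
\end{multline*}
Writing $x^2+\frac94=(x^2+\frac14)+2$ in the longitudinal case, we obtain
\[
\int_{x>0}d\rho\;T_pT_{p'}=\frac{2}{(\sigma+1)(\sigma+2)}
-\frac{4\,\delta_{a\parallel}}{(p+1)(p+2)(p'+1)(p'+2)}~.
\]
The first term is $\la\ub^p,\ub^{p'}\ra$, and the point mass cancels the second.
Powers of $\ub$ span a dense subspace, so $C\mapsto\widehat C$ extends to an
isometry into $L^2(\rho)$. On bounded functions it is still given by (\ref{chi}),
by dominated convergence.

\paragraph{The eigenvalues.} By (\ref{Qp}) and (\ref{Tp}), the transform of
$\bQ\ub^p$ is $x^2T_p$. Differentiation in $p$ shows that $\ub^p\ln\ub$ transforms
to $\partial_pT_p$, and that $\bQ$ acts as $x^2$ on these functions as well. Since
$e_0=\ub$,
\[
\widehat{K^0\ub}=\big[\psi(\tfrac52+\nu)+\psi(\tfrac52-\nu)+2\gamma_E\big]T_1
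+\partial_pT_p\big|_{p=1}=\cE(x)\,T_1~.
\]
By (\ref{comm}), $K^0\bQ^k\ub=\bQ^kK^0\ub$, which transforms to $\cE\,x^{2k}T_1$. The
functions $\bQ^k\ub$ span $\cP$, so $K^0$ becomes multiplication by $\cE$ on all of
$\cP$.

\paragraph{Completeness.} The image of $\cP$ consists of $T_1$ times all even
polynomials. The weight $(1+\cE^2)T_1^2\,d\rho$ decays exponentially, so even
polynomials are dense in its $L^2$ space. The point mass does not spoil this,
because the multiples of $x^2+\frac14$ vanish there and are still dense on $x>0$.
Thus the transform is unitary, $K^0$ is essentially self-adjoint on $\cP$, and its
closure is multiplication by $\cE$. This proves (\ref{main}). It also shows that
$K^0\ge1$.

\subsection{\boldmath The solution at finite $N_c$}

Put $\epsilon=1/N_c^2$, $P_\tau=e^{-\tau K^0}$ and
$S_\tau=e^{-\tau(K^0+\epsilon W)}=e^{-tK}$, the sum being taken in the sense of
quadratic forms. The analysis rests on the inequalities
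\begin{equation}\label{ineq}
0\le W_a\le-2\ln u~,\qquad W_a\le K_a^0+\tfrac34~.
\end{equation}

To prove the first, let $Y$ stand for $X$ or $XG$. It is symmetric and has a
non-negative kernel, so $2|C(u)C(v)|\le|C(u)|^2+|C(v)|^2$ gives
$|\la C,YC\ra|\le\la C,(Y1)C\ra$. By (\ref{one}), the non-negative functions $X1$
and $XG1$ add up to $-\ln u$. Hence $Y1\le-\ln u$, and the claim follows.

For the second we use the quadratic form of (\ref{int}),
\begin{equation}\label{form}
\la C,K^0_\perp C\ra=\int\!du\,dv\;u\,r(u,v)\,|C(u)-C(v)|^2+\la C,(1+d_1)C\ra~.
\end{equation}
Insert $|C(u)-C(v)|^2\ge(1-u/v)|C(u)|^2+(1-v/u)|C(v)|^2$ and
$\int dv\,r(u,v)(1-u/v)=d_2-d_1$. The result is $K^0_\perp\ge1+d_2\ge-\ln u$. From
(\ref{eig}) we have $X\le\frac12$, $G\le\frac23$ and $-XG\le\frac1{12}$. Therefore
$W_\perp\le K^0_\perp+\frac12$ and $W_\parallel\le K^0_\parallel+\frac23+\frac1{12}$.

\paragraph{Convergence of the colour expansion.} By (\ref{ineq}), the form
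$K^0+\epsilon W$ is closed and sectorial for complex $|\epsilon|<1$, on a domain
independent of $\epsilon$. The exponential of such a family is analytic in operator
norm (Ref.~\cite{Kato}, Secs.~VII.4 and IX.2). The real part of the form is at least
$(1-|\epsilon|)K^0-\frac34|\epsilon|\ge-\frac34$, so $\|S_\tau\|\le e^{3\tau/4}$ in
the unit disc. Cauchy's estimate bounds the Taylor coefficients, and Duhamel's
formula $S_\tau=P_\tau-\epsilon\int_0^\tau ds\,P_{\tau-s}WS_s$ determines them:
\begin{equation}\label{series}
\begin{gathered}
e^{-tK}=\sum_{k=0}^\infty\frac{S^{(k)}_\tau}{N_c^{2k}}~,\qquad
\|S^{(k)}_\tau\|\le e^{3\tau/4}~,\\
S^{(0)}_\tau=P_\tau~,\qquad
S^{(k)}_\tau=-\int_0^\tau\!ds\,P_{\tau-s}\,W\,S^{(k-1)}_s~.
\end{gathered}
\end{equation}
Since $P_\tau$ is known from (\ref{main}), this solves (\ref{rge}) by quadratures.
The series converges for all $N_c>1$ and all $t\ge0$.

\paragraph{Behaviour at the endpoints.} For both polarizations, the form of $K^0-1$
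is an integral of $|C(u)-C(v)|^2$ and $|C(u)|^2$ with non-negative weights. For
$a=\parallel$ this follows from (\ref{form}) by adding the kernel of $G$ to $r$ and
dropping $d_1$. The representation holds for all Lipschitz functions, on which
(\ref{int}) is a symmetric extension of $K^0|_\cP$, so they form a core. Truncating
a real $C$ to the range $[0,1]$ does not increase such a form. The Beurling--Deny
criterion~\cite{Davies} then gives
\begin{equation}\label{max0}
\|P_\tau C\|_\infty\le e^{-\tau}\|C\|_\infty~.
\end{equation}
The form of $-\ln u-Y$ is of the same type, because $Y1\le-\ln u$. Expanding in the
bounded operator $Y$ shows that
$|e^{-sW}C|\le e^{-s(-\ln u-Y)}|C|\le\|C\|_\infty$ pointwise. The Trotter product
formula for form sums~\cite{KatoT} combines the two bounds into
\begin{equation}\label{max}
\|C^B_a(\mu_l)\|_\infty\le U_A\,e^{-N_ct}\,\|C^B_a(\mu_h)\|_\infty~.
\end{equation}
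At fixed order the evolution produces powers of $\ln u$. By (\ref{max}) their sum
is bounded, and the resummed convolution in (\ref{fact}) converges whenever
$\int du\,|\phi^a_{K^\ast}|/\ub$ does.

\paragraph{The error after two terms.} Using Duhamel's formula twice,
\begin{gather}
\la g,e^{-tK}C\ra=\la g,P_\tau C\ra
-\frac1{N_c^2}\int_0^\tau\!ds\,\la P_{\tau-s}\,g,WP_s\,C\ra+\Delta~,\label{two}\\
\Delta=\frac1{N_c^4}\int_0^\tau\!ds\int_0^{\tau-s}\!ds'\,
\la WP_s\,g,\;S_{\tau-s-s'}\,WP_{s'}C\ra~.\nonumber
\end{gather}
From (\ref{max0}) and $Y1\le-\ln u$ we have
$|WP_sC|\le2|\ln u|\,e^{-s}\|C\|_\infty$, and likewise for $g$. Also
$\|2\ln u\|^2=2$, and $\|S_s\|\le e^{-s}$ because $W\ge0$. Hence
\begin{equation}\label{error}
|\Delta|\le\Big(\frac t{N_c}\Big)^2e^{-N_ct}\,\|g\|_\infty\|C\|_\infty~.
\end{equation}

\paragraph{The lowest anomalous dimensions.} Since $W\ge0$, we have
$K_\perp\ge N_c\cE(0)$. Take the trial function $C=\ub^{\delta-1/2}$ with
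$\delta\to0^+$, whose squared norm grows like $1/\delta$. The quantity $\la C,WC\ra$
stays bounded by (\ref{ineq}). So does $\la C,[K^0_\perp-\cE(0)]C\ra$, because at
small $x$ one has $T_{\delta-1/2}=O(x^{-2})$ uniformly in $\delta$, while $d\rho/dx$
and $\cE-\cE(0)$ are both $O(x^2)$. Therefore
\begin{equation}\label{thr}
\inf{\rm spec}\,K_\perp=N_c\,(4-4\ln2)~,
\end{equation}
with no correction in $1/N_c$.

In the longitudinal case, $K_\parallel\ge N_cK^0_\parallel$ and the min-max
principle allow at most one level below $N_c\cE(0)$. For $N_c\ge2$ the trial
function $C=1$ shows that this level exists. Its eigenvalue $k_0$ obeys
\begin{equation}
N_c\le k_0\le\la1,K_\parallel1\ra=N_c+\frac1{N_c}\Big(\frac{\pi^2}3-3\Big)~.
\end{equation}
The upper bound is the first-order shift of the discrete level, cf.\
Ref.~\cite{BMO}.

\section{FB asymmetry and dilepton mass spectrum}

The FB asymmetry vanishes where ${\rm Re}\,{\cal C}_9^\perp=0$, ${\cal C}_9^\perp$
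being the effective coefficient of the transverse amplitude with a vector lepton
pair~\cite{Ali}. Inserting (\ref{hard}) and (\ref{formal}) into the matrix elements
(35) and (38) of Ref.~\cite{AKZ}, this condition becomes
\begin{equation}\label{zero}
\begin{gathered}
{\rm Re}\Big[\sh\,\frac{2\pi}{\alpha_{em}}\,C_1^A+\eta\,{\cal S}\Big]=0~,\qquad
{\cal S}=\la g,e^{-tK_\perp}{\cal H}\ra~,\\
\eta=\frac{3\pi C_F\alpha_s}{N_c}\,
\frac{F\sqrt{m_B}\,f_{K^\ast}^\perp\,U_A}{m_b^2\,(1-\sh)\,\lambda_B\,\zeta_\perp}~.
\end{gathered}
\end{equation}
Here $\alpha_s$, the decay constants $F$ and $f^\perp_{K^\ast}$, and
$\lambda_B^{-1}=\int d\omega\,\phi_+^B/\omega$ are taken at $\mu_l$, while $C_1^A$
and $\zeta_\perp$ are taken at a common scale.

All transforms needed for ${\cal S}$ follow from (\ref{Tp}), which for integer $k$
and $\nu=\frac12$ reads
\[
T_k=\frac{2\pi}{\cosh\pi x}\,\frac{(\frac12+ix)_k\,(\frac12-ix)_k}{k!\,(k+1)!}~.
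\]
We use $\Pi_z=\sum_{k\ge1}z^k\ub^k$, continued analytically in $z$, and
$C_n^{3/2}(2u-1)=\binom{n+2}2\,{}_2F_1(-n,n+3;2;\ub)$. Apart from the common factor
$2\pi/\cosh\pi x$, the transforms of $\Pi_z$, $C_n^{3/2}$ and ${\cal H}$ are
\begin{align}
{\cal F}_x(z)&={}_2F_1(\tfrac12+ix,\tfrac12-ix;2;z)-1~,\nonumber\\
w_n(x)&=\tbinom{n+2}2\;{}_4F_3(-n,n+3,\tfrac12+ix,\tfrac12-ix;1,2,2;1)~,\\
{\cal H}_x&=2\kappa C_7^{eff}+\frac23\kappa C_8^{eff}\,{\cal F}_x(1-\sh)
-\sum_qc_q\int_0^1\!d\alpha\int_0^1\!d\beta\;{\cal F}_x(z_q)~.\nonumber
\end{align}
With $y=x^2+\frac14$, the first polynomials are $w_0=1$, $w_1=3(1-y)$ and
$w_2=6-10y+\frac52y^2$. Equation (\ref{main}) now gives the leading term of
${\cal S}$:
\begin{equation}\label{S0}
{\cal S}^{(0)}=4\pi^2\!\int_0^\infty\!dx\,x\Big(x^2+\frac14\Big)
\frac{\sinh\pi x}{\cosh^3\pi x}
\bigg[\frac{\alpha_s(\mu_h)}{\alpha_s(\mu_l)}\bigg]^{N_c\cE(x)/\beta_0}
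{\cal H}_x\sum_na_nw_n(x)~.
\end{equation}
The scales, the hard kernel and the $K^\ast$ LCDA appear in separate factors. The
higher terms in $1/N_c^2$ follow from (\ref{series}).

The dilepton mass spectrum also involves the longitudinal amplitude. There the
constant function is an eigenfunction of $K^0_\parallel$. If either $g$ or $C$ is
constant, (\ref{main}) reduces to
\begin{equation}\label{long}
\la g,e^{-\tau K^0_\parallel}C\ra=
\bigg[\frac{\alpha_s(\mu_h)}{\alpha_s(\mu_l)}\bigg]^{N_c/\beta_0}\la g,C\ra~.
\end{equation}
This covers the operators $Q_7$, $Q_9$ and $Q_{10}$ for any LCDA, since their
tree-level coefficients are constant. It covers all operators for the asymptotic
LCDA. The same kind of decoupling of the continuum is known for the structure
function $g_2$~\cite{ABH} and for $\phi_-^B$~\cite{BMO}.

The term ${\cal A}_{\rm sp}$ contains a longitudinal B-type current along the photon
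direction. At lowest order its coefficient does not depend on the quark fraction
$u$ in this current, and its jet function is proportional to $u$~\cite{HSWW}.
Relative to the two-particle annihilation coefficient, it therefore evolves by the
single factor $R_\parallel$ defined below.

\subsection{Numerical results}

Consider $R_a(t)=\la1,e^{-tK_a}1\ra$, the evolution factor for a constant coefficient
and the asymptotic LCDA. Let $m_a$ and $\sigma_a^2$ be the mean and variance of $K_a$
in the state $1$. Since $K_a\ge N_c$, Jensen's inequality and Taylor's theorem give
\begin{equation}
1\le e^{tm_a}R_a(t)\le1+\tfrac12\,t^2\sigma_a^2\,e^{t(m_a-N_c)}~.
\end{equation}
The moments follow from $K_\parallel1=N_c+d_2/N_c$ and
$K_\perp1=N_c(1+d_1)+d_3/N_c$, where $d_3=d_2-\ln u$. The required averages with
weight $2u$ are
\begin{gather*}
\overline{d_1}=\tfrac12~,\quad\overline{d_2}=\tfrac{\pi^2}3-3~,\quad
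\overline{d_3}=\tfrac{\pi^2}3-\tfrac52~,\quad
\overline{d_1d_3}=\tfrac{11-\pi^2}2~,\\
\overline{d_1^2}=4\zeta(3)-\tfrac92~,\quad\overline{d_2^2}=5-4\zeta(3)~,\quad
\overline{d_3^2}=4\zeta(3)-\tfrac72~.
\end{gather*}
For $N_c=3$ they give $m_\perp=4.763$, $\sigma_\perp^2=0.941$, $m_\parallel=3.097$ and
$\sigma_\parallel^2=0.012$. Physical scales correspond to $t\simeq0.06$, that is,
$\alpha_s(\mu_l)/\alpha_s(\mu_h)\simeq1.65$ with $\beta_0=25/3$. At $t=0.06$,
\begin{equation}
\begin{gathered}
0.7514\le R_\perp\le0.7529~,\qquad0.8304\le R_\parallel\le0.8305~,\\
|\Delta|\le3.4\times10^{-4}\,\|g\|_\infty\|C\|_\infty~.
\end{gathered}
\end{equation}
For orientation, take $\eta\approx0.1$, $\|g\|_\infty\|{\cal H}\|_\infty\approx4$, and
a slope of about $C_9\approx4$ in $\sh$ for the bracket in (\ref{zero}). Dropping
$\Delta$ then moves $q_0^2$ by no more than about $10^{-3}$~GeV$^2$. This figure is an
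estimate, as it uses typical input values. It is far below the scale uncertainty
${}^{+0.08}_{-0.05}$~GeV$^2$ of Ref.~\cite{Ali}, so the two terms in (\ref{two}) can
replace the numerical evolution.

The approximation of Beneke and Yang~\cite{BY} amounts to replacing $e^{-tK_a}1$ by
$\exp[-t\,(K_a1)(u)]$. Equation (\ref{long}) shows that it is exact for the
leading-colour longitudinal kernel. In the transverse case it is not: at large $t$
it decays with the exponent $N_c$, whereas by (\ref{thr}) no mode decays with an
exponent below $1.227\,N_c$.

The improvement obtained here is analytic. We have solved the equation that
Refs.~\cite{AKZ,Ali} integrated numerically, so we do not claim a new central value
or smaller hadronic errors for $q_0^2$. The two-loop B-type kernel and the power
corrections in $1/m_b$ are outside the scope of this work.

\end{document}
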